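# Mobility of Bloch Walls at Arbitrary Field via the Monodromy Method

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the friction that thermal magnons exert on a $2\pi$-Bloch wall in an anisotropic ferromagnetic chain, described semiclassically by the double sine-Gordon model. We obtain the magnon reflection coefficient exactly, for every ratio of field to anisotropy, in terms of the spectral determinant of a potential well on a finite interval. The levels of this well give the infinitely many momenta at which the wall is transparent. From this solution we derive matching upper and lower bounds for the damping coefficient over the whole field–temperature plane, and strong- and weak-field formulas whose relative errors are uniform in temperature. The damping vanishes as $B^2\ln\ln(1/B)$ in weak fields and tends to that of a perfect mirror at low temperature. The mobility is smallest at a finite field, which is proportional to $T$ as $T\to0$.

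## I. Introduction

A domain wall moving through a magnet at finite temperature meets a gas of magnons. Each magnon that it reflects carries away momentum, so the wall slows down even in a perfect sample. To leading semiclassical order this friction is fixed by the reflection coefficient of the static wall [1–3]. Sine-Gordon walls do not reflect. The simplest wall that does is the $2\pi$-Bloch wall, which forms when an in-plane anisotropy and a magnetic field act together.

Despósito, Villares Ferrer, Caldeira and Castro Neto [4] studied its mobility to first order in the ratio of anisotropy to field. They found a damping that is linear in $T$ at high temperature. Their approximation fails for slow magnons, so the low-temperature law was not determined, and weak fields were not treated. A later application to the antiferromagnet TMMC [5] solved the truncated scattering problem numerically in the same regime. Perturbative work on the viscosity of nearly integrable solitons is reviewed in [6]. The internal mode of this wall has been studied in [7–9].

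Fluctuation equations of this kind are of Heun type; see [10] for a recent treatment of the Christ–Lee kink. Series for general Heun connection coefficients are known [11,12]. We are not aware, however, of a determination of the reflection zeros or of the damping of the $2\pi$ wall at arbitrary field.

Our purpose is to solve this problem for all fields and temperatures. We continue the magnon wave function to complex position and compute one monodromy trace in two ways, an idea borrowed from black hole scattering [13,14]. In general that trace is as hard to find as the scattering amplitude. The new point is that for the Bloch wall it is given by the spectral determinant of a positive self-adjoint operator. Positivity then yields estimates that are uniform in the magnon momentum, which is what the thermal average requires.

Section II defines the model and Sec. III gives the force on the wall. Section IV relates the mobility to the reflection coefficient. The new results are in Sec. V, and Sec. VI summarizes them and their scope. The longer estimates are proved in the Appendix.

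## II. The model and its $2\pi$ wall

We adopt the continuum model of [4]. The azimuthal angle $\varphi(z,t)$ of the spins has an action proportional to

$$
\int dz\,dt\left[\frac{(\partial_t\varphi)^2}{2c^2}-\frac{(\partial_z\varphi)^2}{2}-U(\varphi)\right],\qquad
U=A_1(1-\cos\varphi)+\frac{A_2}{2}(1-\cos2\varphi). \tag{1}
$$

Here $A_1>0$ is proportional to the field $B$ and $A_2>0$ measures the anisotropy. We define the reduced field $h$, the length $\lambda$ and the number $\rho>0$ by

$$
h=\frac{A_1}{2A_2},\qquad \lambda^{-2}=2A_2(1+h),\qquad \sinh^2\rho=\frac1h . \tag{2}
$$

With $x=(z-z_0)/\lambda$, the wall is $\tan(\varphi_s/2)=\cosh\rho/\sinh x$. It consists of two $\pi$ walls at $x=\pm\rho$. Strong fields correspond to small $\rho$, while $2\rho=\ln(4/h)+O(h)$ in weak fields. We shall also use

$$
\epsilon=\frac{2}{\sinh2\rho}=\frac{h}{\sqrt{1+h}},\qquad \ell=1+\rho,\qquad \theta=\frac{k_BT}{\Delta}, \tag{3}
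$$

where $\Delta=\hbar c/\lambda$ is the magnon gap.

## III. Dynamics of the wall

In units $\hbar=c=\lambda=1$, a small oscillation about the wall with frequency $\omega=\sqrt{1+k^2}$ obeys [5,15]

$$
-\psi''+v(x)\psi=k^2\psi, \tag{4}
$$

$$
v(x)=-2\,\mathrm{sech}^2(x+\rho)-2\,\mathrm{sech}^2(x-\rho)+2\,\mathrm{sech}(x+\rho)\,\mathrm{sech}(x-\rho). \tag{5}
$$

The translation mode $\mathrm{sech}(x+\rho)+\mathrm{sech}(x-\rho)$ solves (4) at $k^2=-1$.

The collective coordinate method [1,16] replaces this mode by the wall position $z_0$, with conjugate momentum $P$ and mass $M_s$. If $\xi$ and $\Pi$ denote the remaining canonical fluctuations, the semiclassical Hamiltonian is

$$
H=\frac{(P-P_m)^2}{2M_s}+\frac12\int dx\,\big[\Pi^2+\xi'^2+(1+v)\xi^2\big],\qquad P_m=-\int dx\,\Pi\,\xi' . \tag{6}
$$

Since $P$ is conserved, the force on the wall is $-\dot P_m$. To leading order in $1/M_s$ the magnons evolve with the second term of (6), and the force is

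$$
f=\frac12\int dx\,v'(x)\,\xi^2 . \tag{7}
$$

## IV. Mobility in terms of the reflection coefficient

A slow wall with velocity $V$ feels a mean force $-\eta V$. Its mobility is $1/\eta$ and its relaxation rate is $\eta/M_s$. The relation between $\eta$ and reflection is known [1–3]. We derive it briefly to fix the kinematic factor for magnons with a gap.

The Kubo formula gives $\eta=\theta^{-1}\int_0^\infty dt\,\frac12\langle\{f(t),f(0)\}\rangle$. Expanding (7) in the modes of (4), we find

$$
\eta=\pi\sum_{ij}\frac{|v'_{ij}|^2}{4\omega_i\omega_j}\,N(\omega_i)\,\delta(\omega_i-\omega_j),\qquad
N(\omega)=-\frac{dn}{d\omega}=\frac{1}{4\theta\sinh^2(\omega/2\theta)}, \tag{8}
$$

where $n$ is the Bose function. Because $v'$ is odd, it connects only states of opposite parity. Bound states are nondegenerate and therefore do not contribute.

The continuum states behave as $\psi_e\simeq\pi^{-1/2}\cos(kx+\delta_e)$ and $\psi_o\simeq\pi^{-1/2}\sin(kx+\delta_o)$ for $x\to+\infty$. At equal $k$, Eq. (4) implies $[\psi_e'\psi_o'+(k^2-v)\psi_e\psi_o]'=-v'\psi_e\psi_o$. Integration gives

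$$
v'_{eo}=\frac{2k^2}{\pi}\sin(\delta_e-\delta_o). \tag{9}
$$

The reflection coefficient is $\mathcal R=\sin^2(\delta_e-\delta_o)$. Restoring units, we obtain

$$
\eta=\frac{2\hbar}{\pi\lambda^2}\,I,\qquad I=\int_1^\infty d\omega\,N(\omega)\,k^2\,\mathcal R(k). \tag{10}
$$

The same result follows from kinetic theory. In the frame of the wall the two incident beams have occupations $n(\omega\pm kV)$, and each reflection transfers momentum $2k$.

The formula used in [4,5] has the energy in place of $k^2$, as is appropriate for excitations with $E\propto k^2$. We use (10). The reflection coefficient found below can be inserted in either expression.

## V. $2\pi$-Bloch walls for arbitrary fields

From here on, $a\lesssim b$ and $a=O(b)$ mean $|a|\le Cb$ with a constant $C$ independent of $h$, $\theta$ and $k$. We write $a\asymp b$ when $a\lesssim b$ and $b\lesssim a$.

### A. The reflection coefficient

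The potential (5) is meromorphic, has period $i\pi$, and is analytic in the strip $|\mathrm{Im}\,x|<\pi/2$. The poles $x=\pm\rho+i\pi/2$ divide the upper edge of the strip into a left, a central and a right gap.

Take a solution of (4) in the strip, continue it upward through one gap, and evaluate it at $x+i\pi$. The result is again a solution in the strip. This defines three invertible linear maps $T_L,T_C,T_R$ on the space of solutions. We compute $\mathrm{tr}(T_L^{-1}T_R)$ first from infinity and then from the poles.

For real $k\neq0$, let $\psi^R_k$ and $\psi^L_k$ be the solutions asymptotic to $e^{ikx}$ at $+\infty$ and $-\infty$, respectively. Then

$$
\psi_k^R=\alpha\psi_k^L+\beta\psi_{-k}^L,\qquad \psi_{-k}^R=\bar\beta\psi_k^L+\bar\alpha\psi_{-k}^L, \tag{11}
$$

with $|\alpha|^2-|\beta|^2=1$ and $\mathcal R=|\beta|^2/(1+|\beta|^2)$.

For $\mathrm{Re}\,x>\rho$, the function $e^{-ikx}\psi^R_k$ is a convergent power series in $e^{-2x}$. Hence $T_R\psi^R_{\pm k}=e^{\mp\pi k}\psi^R_{\pm k}$, and in the same way $T_L\psi^L_{\pm k}=e^{\mp\pi k}\psi^L_{\pm k}$. Changing basis with (11), we get

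$$
\mathrm{tr}(T_L^{-1}T_R)=2|\alpha|^2-2|\beta|^2\cosh2\pi k=2-4|\beta|^2\sinh^2\pi k. \tag{12}
$$

On the central gap we put $x=y-\rho+i\pi/2$, with $0<y<2\rho$. Equation (4) becomes

$$
-u''+Wu=k^2u,\qquad
W(y)=\frac{2}{\sinh^2y}+\frac{2}{\sinh y\,\sinh(2\rho-y)}+\frac{2}{\sinh^2(2\rho-y)} . \tag{13}
$$

Thus $W$ is a real, positive, confining well, symmetric about $y=\rho$. The translation mode continues to a multiple of $q(y)=1/\sinh y-1/\sinh(2\rho-y)$.

Near $y=0$ we have $W=2/y^2+\epsilon/y+O(1)$. The Frobenius solutions are

$$
u=\frac{y^2}{3}+O(y^3),\qquad w=\Big(\frac1y-\frac\epsilon2+O(y)\Big)+\kappa\,u\ln y, \tag{14}
$$

where the bracket is meromorphic. With $[a,b]=ab'-a'b$, their Wronskian is $[w,u]=1$.

To find $\kappa$ we use the identity $[q,w]'=-\omega^2qw$ and compare the coefficients of $1/y$. On the left, the derivative of the meromorphic part has no residue and $[q,u]\to1$, so the coefficient is $\kappa$. On the right it is $\epsilon\omega^2$, because $q=1/y-\epsilon/2+O(y)$. Therefore $\kappa=\epsilon\omega^2$.

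The maps $M_L=T_L^{-1}T_C$ and $M_R=T_C^{-1}T_R$ are counterclockwise circuits of the left and right poles. Let $\tilde u(y)=u(2\rho-y)$, and note that this reflection reverses the sign of Wronskians. Then (14) gives

$$
M_L\psi=\psi+2\pi i\kappa\,[\psi,u]\,u,\qquad M_R\psi=\psi-2\pi i\kappa\,[\psi,\tilde u]\,\tilde u . \tag{15}
$$

It follows that

$$
\mathrm{tr}(M_LM_R)=2-4\pi^2\kappa^2D^2,\qquad D(k)=[\tilde u,u]=2u(\rho)u'(\rho). \tag{16}
$$

Since $M_LM_R=T_L^{-1}T_R$, we may equate (12) and (16). The result is

$$
\boxed{\ \mathcal R(k)=\frac{F(k)^2}{F(k)^2+\sinh^2\pi k},\qquad F(k)=\pi\epsilon\,(1+k^2)\,D(k).\ } \tag{17}
$$

We now make $D$ explicit. At $k^2=-1$ the regular solution is $p=q\int_0^yq^{-2}$, which is elementary. With $\zeta=\rho-y$ and $\sigma=\sinh^2\rho$,

$$
p=\frac{\sinh\zeta\,[E(\rho)-E(\zeta)]}{2\cosh\rho\,(\sigma-\sinh^2\zeta)},\qquad
E(\zeta)=\tfrac14\sinh2\zeta-\big(\tfrac12+2\sigma\big)\zeta-\sigma^2\coth\zeta . \tag{18}
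$$

In particular, at $y=\rho$ we have $p=\sigma/(2\cosh\rho)$ and $p'=-E(\rho)/(2\sigma\cosh\rho)$.

For general $k$ we write $u=p\phi$, so that $(p^2\phi')'=-\omega^2p^2\phi$. Iteration gives a power series in the spectral parameter, as in [17]:

$$
u=p\sum_{n\ge0}(-\omega^2)^n\phi_n,\qquad \phi_0=1,\qquad
\phi_{n+1}(y)=\int_0^y\frac{dy_1}{p(y_1)^2}\int_0^{y_1}dy_2\,p(y_2)^2\phi_n(y_2). \tag{19}
$$

The function $p$ is increasing, because $p''=(W+1)p$. By induction, $0\le\phi_n\le y^{2n}/(2n)!$ and $0\le\phi_n'\le y^{2n-1}/(2n-1)!$ for $n\ge1$. The series therefore converges for every field and momentum, and $D$ is an entire function of $k^2$ of order at most $1/2$.

The solution $w$ is not square integrable. Hence $D$ vanishes exactly at the eigenvalues $k_1^2<k_2^2<\cdots$ of the self-adjoint problem (13). These zeros are simple, since at each of them $|dD/dk^2|=|\int_0^{2\rho}u\tilde u\,dy|\ne0$. Hadamard's factorization theorem, with the normalization at $k^2=-1$ taken from (18), yields

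$$
\boxed{\ F(k)=\pi g\,(1+k^2)\prod_{n=1}^\infty\frac{k_n^2-k^2}{k_n^2+1},\qquad g=\frac{2-h+(4+h)\,\epsilon\rho}{4(1+h)} .\ } \tag{20}
$$

To locate the levels, observe that

$$
0<W\le\frac3{y^2}+\frac3{(2\rho-y)^2}\le\frac{3(\pi/2\rho)^2}{\sin^2(\pi y/2\rho)} .
$$

The last potential has levels $(\pi/2\rho)^2[n+(\sqrt{13}-1)/2]^2$, with $n\ge1$. The min–max principle gives

$$
n<\frac{2\rho k_n}{\pi}<n+\frac43 . \tag{21}
$$

*At every field, the wall is perfectly transparent at the infinitely many momenta $k_n$, and at no other positive momentum.* These zeros move to infinity as $\rho\to0$, so an expansion about the strong-field limit at fixed $k$ cannot detect them.

Equation (21) also controls truncation. By comparison with the product for $\sinh(2\rho\omega)$, the coefficient of $\omega^{2n}$ in $F/(\pi g\omega^2)$ has modulus at most $(2\rho)^{2n}/(2n+1)!$.

Slow magnons are governed by the number $K=F(0)/\pi$. From (20) and (21) we have $\epsilon\rho\,g\le K\le g$. In particular $K>0$, and $\mathcal R\to1$ as $k\to0$ at every field.

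The Appendix proves three estimates, each valid for all real $k$. For every field,

$$
\left|\frac{F(k)}{\pi K\omega^2}-1\right|\le\frac23\rho^2k^2 . \tag{22}
$$

For $\rho\le1$,

$$
F=F_s+O(\rho^4\omega^4),\qquad F_s=\frac{4\pi}{3h}(1+k^2). \tag{23}
$$

For $\rho\ge1$,

$$
F=F_w+O(\epsilon^2\rho^3\omega^3),\qquad F_w=\pi\epsilon\,\frac{\sin\Theta}{k},\qquad \Theta=2\rho k-2\arctan k . \tag{24}
$$

Thus $K\simeq4/(3h)$ in strong fields and $K\simeq2\epsilon(\rho-1)\simeq h\ln(1/h)$ in weak fields. Since $K$ is continuous and positive in between,

$$
\frac K\ell\asymp\frac{h}{1+h^2}. \tag{25}
$$

The normalization can be checked independently. Removing the translation mode by a Darboux transformation preserves $\mathcal R$ and turns (5) into $-2\sigma/[\cosh^2x\,(\cosh^2x+\sigma)]$. For small $\sigma=1/h$, the Born approximation gives $|\beta|=(\sigma/k)\int \mathrm{sech}^4x\,e^{2ikx}dx=F_s/\sinh\pi k$, in agreement with (17) and (23).

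### B. The damping coefficient

Combining (10) and (17), we have at all fields and temperatures

$$
\eta=\frac{2\hbar}{\pi\lambda^2}I[F],\qquad
I[F]=\int_0^\infty dk\,\frac{k^3}{\omega}\,N(\omega)\,\frac{F^2}{F^2+\sinh^2\pi k}. \tag{26}
$$

As $\theta\to\infty$ we have $N/\theta\to\omega^{-2}$, so $\eta\simeq(2k_BT/\pi c\lambda)\int_0^\infty dk\,(k/\omega)^3\mathcal R$. This is the linear temperature dependence found in [4], now with a slope known at every field. The estimates (27)–(31) below are proved in the Appendix.

*The whole field–temperature plane.* Let $\tau=\min(\theta,1)$. For all $h>0$ and $\theta>0$,

$$
\boxed{\ \eta\asymp\frac{\hbar}{\lambda^2\,\theta\sinh^2(1/2\theta)}\,
\min\left\{\tau^2,\ \frac{h^2}{(1+h^2)^2}\ln\!\big(1+\ell^2\tau\big)\right\}.\ } \tag{27}
$$

The first entry describes a wall that is opaque to thermal magnons, and the second a wall that reflects them weakly.

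*Strong and weak fields.* In the two limits $F$ may be replaced by an elementary function:

$$
\frac{I[F]}{I[F_s]}=1+O(h^{-1})\quad(h\to\infty),\qquad
\frac{I[F]}{I[F_w]}=1+O\big(h\ln^3(1/h)\big)\quad(h\to0). \tag{28}
$$

Both relative errors are uniform over $0<\theta<\infty$.

At fixed $\theta$ and $h\to\infty$, the first formula reduces to the perturbative law

$$
I\simeq\frac{16\pi^2}{9h^2}\int_0^\infty dk\,\frac{k^3\omega^3N(\omega)}{\sinh^2\pi k}. \tag{29}
$$

At fixed temperature and $h\to0$, the second gives

$$
I=\frac{h^2}{2}\left\{N(1)\left[\ln\Big(2\ln\frac4h\Big)+\gamma_E\right]-\int_0^\infty dk\,Y'(k)\ln k+o(1)\right\}, \tag{30}
$$

where $Y(k)=(\pi k/\sinh\pi k)^2N(\omega)/\omega$ and $\gamma_E$ is Euler's constant. The weak-field damping is therefore proportional to $B^2\ln\ln(1/B)$. One logarithm is the distance between the two $\pi$ walls. The other comes from summing over magnons with wavelengths between that distance and $\lambda$.

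*Low temperatures.* For any field and $\ell^2\theta\le1$,

$$
I=K^2e^{-1/\theta}\,\Phi\!\left(\frac{K^2}{2\theta}\right)\big[1+O(\ell^2\theta)\big],\qquad
\Phi(Z)=\int_0^\infty\frac{\nu\,e^{-\nu}}{\nu+Z}\,d\nu . \tag{31}
$$

Here $\Phi(0)=1$ and $\Phi\simeq1/Z$ for large $Z$. At any fixed field we thus find

$$
\eta\simeq\frac{4k_BT}{\pi c\lambda}\,e^{-\Delta/k_BT}\qquad(T\to0), \tag{32}
$$

which is the friction on a perfect mirror. In strong fields the crossover to (32) takes place at $\theta\sim h^{-2}$. Below this temperature the damping is no longer proportional to the square of the anisotropy, and first-order scattering theory fails however large the field is.

*The field of least mobility.* Let $\theta_0=k_BT/(\hbar c\sqrt{2A_2})$ be the temperature in units of the zero-field gap. Then $\theta=\theta_0/\sqrt{1+h}$ and $\eta=(4\hbar A_2/\pi)(1+h)I$.

By (25), (27) and $N(1)\le\theta$, we have $(1+h)I\lesssim\theta_0\sqrt{1+h}\,K^2$. This bound vanishes for $h\to0$ and for $h\to\infty$. At each temperature, $\eta$ therefore attains its maximum at some field $0<h_*<\infty$. If $\theta_0\ge1$, Eq. (27) also gives $I\gtrsim\theta_0$ at $h=1$, and so $h_*\asymp1$.

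For $\theta_0\to0$ we put $h=X\theta_0$. Then $\ell^2\theta\to0$, $K^2/\theta\to0$ and $1/\theta-1/\theta_0\to X/2$. Equation (31) gives

$$
\frac{(1+h)\,I}{\theta_0^2\ln^2\!\theta_0\;e^{-1/\theta_0}}\longrightarrow X^2e^{-X/2}, \tag{33}
$$

uniformly on compact subsets of $0<X<\infty$.

It remains to exclude very small and very large $X$. For $\theta_0\le1/2$, Eq. (27) gives $(1+h)I\lesssim h^2\ell^2e^{-1/\theta}$. Moreover $\ell\lesssim|\ln\theta_0|\ln(2+1/X)$ and $1/\theta-1/\theta_0\ge\sqrt{1+X}-1$. The left side of (33) is therefore $\lesssim X^2\ln^2(2+1/X)\,e^{-\sqrt{1+X}}$, which vanishes at both ends. Every maximizer must then approach $X=4$, the unique maximum of the limit:

$$
h_*\simeq4\theta_0,\qquad
\eta_{\max}\simeq\frac{64\,\hbar A_2}{\pi e^2}\,\theta_0^2\ln^2\!\theta_0\;e^{-1/\theta_0}\qquad(T\to0). \tag{34}
$$

## VI. Conclusions

We have solved magnon reflection by a $2\pi$-Bloch wall at arbitrary field. The solution is given by (17), together with the convergent series (19) or the product (20). It determines the mobility throughout the field–temperature plane, including the weak-field and low-temperature regimes left open in [4]. It also predicts an infinite sequence of transparent momenta and a field of least mobility. The solitons of TMMC have the same fluctuation operator [5], so the reflection formula applies to them after a change of parameters.

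The scattering results are exact for (4). The damping results are those of the continuum model (1) at leading semiclassical order, with the magnons in equilibrium and the semiclassical limit taken at fixed $h$ and $\theta$. We have not estimated processes involving three or more magnons. In a real chain, the weak-field law requires the binding energy of the two $\pi$ walls to be large compared with $k_BT$ and with the zero-point energy of their relative motion. We have not computed the constants in (27), nor shown that $h_*$ is unique.

## VII. Appendix

### A. Estimates for $F$

Let $a_k$ solve $a''=(\mathcal V-k^2)a$, with $\mathcal V\ge0$ and $k\ge0$. We take either $a(y_0)=0$, $a'(y_0)=1$, or $y_0=0$ and $a\simeq y^2/3$ as in (14). The solution $a_0$ is positive, increasing and convex for $y>y_0$.

The ratio $\chi=a_k/a_0$ satisfies $(a_0^2\chi')'=-k^2a_0^2\chi$, with $\chi(y_0)=1$ and $\chi'(y_0)=0$. Hence $(\chi'^2+k^2\chi^2)'=-4(a_0'/a_0)\chi'^2\le0$. This gives $|\chi|\le1$ and $|\chi'|\le k$, that is,

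$$
|a_k|\le a_0,\qquad |a_k'|\le a_0'+ka_0 . \tag{35}
$$

*Proof of (22) and (23).* Take $\mathcal V=W$ and $a_k=u_k$, the regular solution. Convexity gives $u_0(y_1)\le u_0(y)\,y_1/y$ for $y_1\le y$. Integrating the equation for $\chi$, we get $|\chi'|\le k^2y/3$ and $|1-\chi|\le k^2y^2/6$. At $y=\rho$,

$$
\frac{F}{\pi K\omega^2}=\frac{D(k)}{D(0)}=\chi^2+\frac{u_0}{u_0'}\chi\chi',\qquad \frac{u_0}{u_0'}\le\rho .
$$

Both $|\chi^2-1|$ and the modulus of the last term are at most $k^2\rho^2/3$, which proves (22).

Expanding (20) gives $g=(4/3h)[1+O(\rho^2)]$. The same holds for $K$, since $\epsilon\rho\,g\le K\le g$. Equation (23) now follows from (22).

*Proof of (24).* Write $W=2/\sinh^2y+\delta W$. For $y\le\rho$,

$$
0<\delta W\le\frac{4}{\sinh y\,\sinh(2\rho-y)}=2\epsilon\,[\coth y+\coth(2\rho-y)]\le4\epsilon\coth y .
$$

The regular solution for the potential $2/\sinh^2y$ is

$$
s_k=\frac{\coth y\,\sin ky-k\cos ky}{k\omega^2},\qquad s_0=y\coth y-1 .
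$$

Variation of constants gives $u_k-s_k=\int_0^yG_k(y,y_1)\,\delta W(y_1)\,u_k(y_1)\,dy_1$. Here $G_k$ solves the same equation in $y$ as $s_k$, and vanishes with unit slope at $y=y_1$. We apply (35) to both $G_k$ and $u_k$, and compare with the same identity at $k=0$. This yields

$$
|u_k-s_k|\le u_0-s_0,\qquad |u_k'-s_k'|\le(u_0'-s_0')+k(u_0-s_0). \tag{36}
$$

The ratio $r=u_0/s_0$ obeys $(s_0^2r')'=\delta W\,s_0^2r$ with $r(0)=1$, so it is increasing. We also have $s_0\coth y\le y$, $0\le s_0'\le1$ and $s_0\asymp y^2/(1+y)$. Therefore

$$
0\le\frac{r'}{r}\le\frac{2\epsilon y^2}{s_0}\lesssim\epsilon(1+y).
$$

For $\rho\ge1$ it follows that $r(\rho)=1+O(\epsilon\rho^2)$ and $r'(\rho)=O(\epsilon\rho)$. Inserting these in (36) and using $\coth\rho=1+O(\epsilon)$, we find

$$
u_k(\rho)=\frac{\sin(\Theta/2)}{k\omega}+O(\epsilon\rho^3),\qquad
u_k'(\rho)=\frac{\cos(\Theta/2)}{\omega}+O\big(\epsilon\rho^2(1+k\rho)\big).
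$$

Finally, $|\sin(\Theta/2)|/k\le2\rho/(1+k\rho)$ and $\epsilon\rho^3\lesssim1$. Multiplying the two expressions gives $D=\sin\Theta/(k\omega^2)+O(\epsilon\rho^3\omega)$, which is (24).

### B. Estimates for the thermal integral

We first collect some bounds valid at all fields. By (25), $K\ell\lesssim1$. By (22), $F\ge\pi K/3$ for $k\le1/\ell$, so that

$$
\mathcal R\gtrsim\frac{K^2}{K^2+k^2}\qquad(k\le1/\ell). \tag{37}
$$

Using (22) for $\rho\le1$ and (24) for $\rho\ge1$, we have for all $k\ge0$

$$
|F|\lesssim\frac{K\omega^5}{1+\ell k}. \tag{38}
$$

Since $1\le(1-e^{-\omega/\theta})/(1-e^{-1/\theta})\le\omega$, the thermal weight satisfies

$$
\omega^{-2}e^{-(\omega-1)/\theta}\le\frac{N(\omega)}{N(1)}\le e^{-(\omega-1)/\theta}. \tag{39}
$$

*Upper bound in (27).* Put $\nu=\omega-1$. Equation (38) gives $k^2\mathcal R\lesssim K^2e^{-\nu}/(1+\ell^2\nu)$. With (39),

$$
I\lesssim N(1)K^2\int_0^\infty\frac{e^{-\nu/\tau}\,d\nu}{1+\ell^2\nu}\le N(1)\frac{K^2}{\ell^2}\ln(1+\ell^2\tau).
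$$

The last step is the standard inequality $e^ZE_1(Z)\le\ln(1+1/Z)$ for the exponential integral. For $\theta\ge1$ this bound is also $\lesssim N(1)\tau^2$. For $\theta\le1$, the bound $I\lesssim N(1)\tau^2$ follows from $\mathcal R\le1$ and (39).

*Lower bound in (27).* For $k^2\le\tau$, Eq. (39) gives $N(\omega)\gtrsim N(1)$. Let $\Lambda$ be a large absolute constant.

If $\ell^2\tau\le\Lambda$, we integrate (37) over $k^2\le\tau/\Lambda$ and obtain $I\gtrsim N(1)\min(\tau^2,K^2\tau)$. This suffices, because $\ln(1+\ell^2\tau)\le\ell^2\tau$.

If $\ell^2\tau>\Lambda$, then $\rho$ is large. On $1/\ell\le k\le\sqrt\tau$ we have $|F|\lesssim K\lesssim k$, so $k^2\mathcal R\gtrsim F^2$. Equation (24) then gives

$$
I\gtrsim N(1)\,\epsilon^2\left[\int_{1/\ell}^{\sqrt\tau}\frac{\sin^2\Theta}{k}\,dk-O(\epsilon^2\rho^6)\right]
=N(1)\,\epsilon^2\left[\tfrac14\ln(\ell^2\tau)+O(1)\right].
$$

The oscillating part of the integral was bounded by one integration by parts. Taking $\Lambda$ large enough and using (25) completes the proof.

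*Proof of (28).* Let $(\tilde F,d)$ stand for $(F_s,\rho^2)$ or $(F_w,\epsilon\rho^3)$, so that $d\to0$ in the limit considered. Let $\tilde{\mathcal R}$ be given by (17) with $\tilde F$ in place of $F$. In both cases

$$
|F-\tilde F|\lesssim d\,(K/\ell)\,\omega^4 .
$$

We regard $\sqrt I$ as the norm of $\sqrt{\mathcal R}$ in $L^2(Nk^2d\omega)$, and split the integral at $k=1/\ell$, where $\omega=\omega_\ell$.

For $k\le1/\ell$ the relative error in $F$, and hence in $\sqrt{\mathcal R}$, is $O(d)$. For $k>1/\ell$ we use $|\sqrt{\mathcal R}-\sqrt{\tilde{\mathcal R}}|\le|F-\tilde F|/\sinh\pi k$. Since $N$ decreases, this part of the difference has squared norm $\lesssim d^2(K/\ell)^2N(\omega_\ell)$.

On the other hand, integrating (37) over $1/(2\ell)\le k\le1/\ell$ gives $I\gtrsim(K/\ell)^2N(\omega_\ell)$. The triangle inequality now yields $|\sqrt{I[F]}-\sqrt{I[\tilde F]}|\lesssim d\sqrt{I[F]}$ for every $\theta$, which is (28).

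*Proof of (29) and (30).* The ratio $b=|\tilde F|/\sinh\pi k$ satisfies $b\lesssim Ke^{-k}/k$. Replacing $b^2/(1+b^2)$ by $b^2$ therefore changes $I[\tilde F]$ by $O(N(1)K^4\ln(1/K))$. This is negligible at fixed $\theta$, and (29) follows.

In weak fields the remaining integral is $\epsilon^2\int_0^\infty Y\sin^2\Theta\,dk/k$. Let $Y_0(k)$ equal $Y(0)=N(1)$ for $k<1$ and zero otherwise. Then

$$
2\int_0^\infty Y\sin^2\Theta\,\frac{dk}k
=N(1)\int_0^1\frac{1-\cos4\rho k}{k}\,dk+\int_0^\infty\frac{Y-Y_0}{k}\,dk
-\mathrm{Re}\int_0^\infty e^{4i\rho k}\,\frac{Ye^{-4i\arctan k}-Y_0}{k}\,dk .
$$

The first integral on the right is $\ln4\rho+\gamma_E+o(1)$. The second equals $-\int_0^\infty Y'\ln k\,dk$. The third tends to zero by the Riemann–Lebesgue lemma, locally uniformly in $\theta$. Substituting $4\rho=2\ln(4/h)+O(h)$ and $\epsilon=h[1+O(h)]$ gives (30).

*Proof of (31).* Define $\Xi$ by $F/\sinh\pi k=K\Xi/k$. By (22), $|\Xi-1|\lesssim\ell^2k^2$ for all $k$. The ratio of $\mathcal R=K^2\Xi^2/(k^2+K^2\Xi^2)$ to $K^2/(k^2+K^2)$ lies between $1$ and $\Xi^2$.

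We now put $\omega=1+\theta\nu$, so that $k^2=2\theta\nu(1+\theta\nu/2)$, and set $Z=K^2/2\theta$. For $\ell^2\theta\le1$,

$$
k^2\mathcal R=\frac{K^2\nu}{\nu+Z}\Big[1+O\big(\ell^2\theta(1+\nu)^5\big)\Big],\qquad
N\,d\omega=e^{-1/\theta}e^{-\nu}\big[1+O(e^{-1/\theta})\big]d\nu .
$$

Since $\int_0^\infty(1+\nu)^5\,\nu e^{-\nu}(\nu+Z)^{-1}d\nu\asymp(1+Z)^{-1}\asymp\Phi(Z)$, integration gives (31).
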